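\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{On minimal flows and weakly generic types of NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{ques}{Newelski's Question}
\newtheorem*{claim}{Claim}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\WGen}{\mathrm{WGen}}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sq}{\subseteq}

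\begin{document}
\maketitle

\begin{abstract}
Newelski asked whether every weakly generic type of a group $G$ definable in an NIP structure $M$ is almost periodic. This can fail. Yao and Zhang showed that for commutative groups over $\Q$ it holds exactly when $G$ has definable $f$-generics or is stationary.

We treat arbitrary groups in arbitrary NIP theories. For types over the Shelah expansion of $M$, we prove that the two classes coincide if and only if the weakly generic flow is the product of a minimal flow and a trivial flow, and that this forces $G$ to be definably amenable. We also prove that the classes coincide, both over the Shelah expansion and globally, whenever $G$ has a definable $f$-generic over $M$ or has boundedly many weakly generic types. In particular they coincide for all stationary groups and all dp-minimal groups.
\end{abstract}

\section{Introduction}

Generic types, the basic tool of stable group theory, need not exist in unstable groups. Newelski \cite{New} proposed to look for substitutes in the dynamics of the action of $G(M)$ on the type space $S_G(M)$, where $G$ is a group definable in a structure $M$. There are two natural candidates.

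The first comes from definable sets. A subset of $G(M)$ is \emph{generic} if finitely many of its left translates cover $G(M)$. A definable set $X$ is \emph{weakly generic} if $X\cup Y$ is generic for some definable $Y$ which is not generic. The types containing only weakly generic sets form a closed set $\WGen(S_G(M))$. The second comes from dynamics. A type is \emph{almost periodic} if it lies in a minimal subflow, and $\AP(S_G(M))$ denotes the set of such types. Newelski showed that $\WGen(S_G(M))$ is the closure of $\AP(S_G(M))$, and asked:

\begin{ques}
If $G$ is definable in an NIP structure, must its weakly generic types be almost periodic?
\end{ques}

The question has a \emph{global} form, for types over a monster model $\M$, and a \emph{local} form, for types over the Shelah expansion $M^\ext$ of a model $M$. The flow $S_G(M^\ext)$ is the universal externally definable flow of $G(M)$. It equals $S_G(M)$ when $M$ is the real or the $p$-adic field.

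Pillay and Yao \cite{PY16} found the counterexample $(\mathbb R,+)^2\times \mathrm{SO}(2,\mathbb R)$, so the problem became to decide for which groups the answer is positive. They gave a positive answer for definably amenable $o$-minimal groups whose torsion-free part has dimension one. Groups over $\Q$ with definable $f$-generics (dfg) were treated in \cite{Yao,PY23}. Yao and Zhang \cite{YZ-Sta} call $G$ \emph{stationary} if each weakly generic type over the base model has only one global weakly generic extension. They obtained a positive answer for stationary definably amenable $o$-minimal groups, and for stationary $p$-adic groups which are dfg-by-compact. In \cite{YZ}, the starting point of this paper, they proved that a commutative group over $\Q$ gives a positive answer if and only if it is dfg or stationary.

These proofs rest on the structure theory of $o$-minimal and $p$-adic groups. That theory has since been developed much further \cite{PYZ,YZ26}, but nothing like it is available for a general NIP group. In this paper we assume only NIP.

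Our first result is an exact criterion in the local case. For $X\sq G(M)$, let $\Sigma_X$ be the closure of $\{Xg: g\in G(M)\}$ in $2^{G(M)}$. This is a subshift for the action $g\cdot D=Dg^{-1}$.

\begin{theorem}\label{thm-split}
Let $G$ be a group definable in an NIP structure $M$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\AP(S_G(M^\ext))=\WGen(S_G(M^\ext))$.
\item For every externally definable $X\sq G(M)$, the subshift $\Sigma_X$ has only finitely many minimal subflows.
\item The flow $\WGen(S_G(M^\ext))$ is isomorphic to $I\times\Lambda$, where $I$ is a minimal flow and $\Lambda$ is a compact space with the trivial action.
\end{enumerate}
\end{theorem}

The results quoted above on Newelski's Question all concern definably amenable groups. We show that in the local case there are no other positive examples.

\begin{theorem}\label{thm-amen}
The conditions of Theorem \ref{thm-split} imply that $G$ is definably amenable.
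\end{theorem}

To verify the criterion we need to compare different minimal subflows. Any two are separated by a definable set, but the obvious separating set is a union of an uncontrolled number of translates. The next result bounds its complexity. It takes the place of the structure theory.

\begin{theorem}\label{thm-sep}
Let $G$ be a definably amenable group definable in an NIP structure $M$. Let $I$ be a minimal subflow of $S_G(M^\ext)$, and let $Z$ be an externally definable set belonging to no type of $I$. Then there is a formula $\psi(x,y)$ of $M^\ext$ such that, for every minimal subflow $J$ with a type containing $Z$, some $\psi(x,b)$ belongs to all types of $J$ and to no type of $I$.
\end{theorem}

Finally, we show that the two conditions of Yao and Zhang are sufficient in every NIP theory. Say that $G$ has \emph{boundedly many weakly generic types} if one cardinal bounds $|\WGen(S_G(N))|$ for all $N\succ M$. Stationary groups have this property.

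\begin{theorem}\label{Main}
Let $G$ be a group definable in an NIP structure $M$. Suppose that $G$ has a dfg type over $M$, or that $G$ has boundedly many weakly generic types. Then
\begin{enumerate}[(i)]
\item (Local case) $\AP(S_G(M^\ext))=\WGen(S_G(M^\ext))$.
\item (Global case) $\AP(S_G(N))=\WGen(S_G(N))$ for every $N\succ M$, and in particular for $N=\M$.
\end{enumerate}
\end{theorem}

It follows that Newelski's Question has a positive answer for all dp-minimal groups (Corollary \ref{cor-dpmin}). The dichotomy ``dfg or stationary'' is not necessary in a general NIP theory (Remark \ref{rmk-product}), so it cannot replace Theorem \ref{thm-split}. The necessary conditions in Theorems \ref{thm-split} and \ref{thm-amen} are proved for the local question only. We do not know whether global equality implies them.

\subsection{Notations and conventions}

Throughout, $T$ is a complete NIP theory in a language $L$, $M\models T$, and $G$ is a group definable over $M$. We put
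\[
\Gamma=G(M),\qquad M_0=M^\ext,\qquad S=S_G(M_0),
\]
and regard $\Gamma$ as a discrete group. Unless another structure is mentioned, ``definable'' and ``formula'' refer to $M_0$, with parameters. For a definable $X\sq\Gamma$, $[X]$ is the corresponding clopen subset of $S$. Once an ultrafilter on a set is specified, ``for most $i$'' means ``for all $i$ in some member of the ultrafilter''. Our reference for NIP is \cite{Sim}.

The rest of this section contains preliminaries. Theorems \ref{thm-split}, \ref{thm-amen} and \ref{thm-sep} are proved in Sections 2, 3 and 4. Theorem \ref{Main} is proved in Section 5.

\subsection{Shelah expansion}

\begin{fact}[Shelah; see {\cite[Chapter 3]{Sim}}]\label{fact-sh}
$\Th(M_0)$ has NIP and quantifier elimination. Every set externally definable in $M_0$ is definable, so every type over $M_0$ is definable. If $N_0\succ M_0$, then every set definable in $N_0$ is externally definable in the $L$-reduct of $N_0$.
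\end{fact}

In particular, for any ultrafilter on a definable set, the quantifier ``for most'' preserves definability.

Let $N\models T$. A real function on a power of $N$ is \emph{$N$-definable} if it is a uniform limit of linear combinations of indicators of sets definable in $N$. A Keisler measure $\nu$ over $N$ is \emph{definable} if $b\mapsto\nu(\varphi(x,b))$ is $N$-definable for every $L$-formula $\varphi$. The next lemma is the measure version of the uniqueness of coheirs of definable types (see \cite{CPS}). We include a proof for completeness.

\begin{lemma}\label{unique-ext}
Let $\nu$ be a definable Keisler measure over $N\models T$, and let $D$ be externally definable in $N$. Any two finitely additive extensions $\nu_+,\nu_-$ of $\nu$ which are defined at $D$ agree on $D$.
\end{lemma}
\begin{proof}
Let $D$ be the trace on $N$ of an instance of $\varphi(x,z)$, and suppose $\delta=\nu_+(D)-\nu_-(D)>0$. For $s\in\{+1,-1\}^n$ consider the $N$-definable function
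\[
h_s(x_1,\dots,x_n)=\max_z\sum_{i} s_i1_{\varphi(x_i,z)}\ \geq\ \sum_i s_i1_D(x_i).
\]
Integrate successively in $x_n,\dots,x_1$, using $\nu_{s_i}$ for $x_i$. Since $\nu$ is definable, the left side remains $N$-definable at every stage. Its integral is therefore the iterated $\nu$-integral $\int h_s$. So $\int h_s\geq\sum_i s_i\nu_{s_i}(D)$, and the average $h$ of the $2^n$ functions $h_s$ satisfies $\int h\geq n\delta/2$.

By the Sauer--Shelah lemma, for fixed $x_1,\dots,x_n$ the maximum defining $h_s$ ranges over polynomially many vectors in $\{0,1\}^n$. Hoeffding's inequality then gives $h=O(\sqrt{n\log n})$ uniformly, a contradiction.
\end{proof}

\subsection{Definable topological dynamics}

Following Newelski, for definable $X\sq\Gamma$ and $p\in S$ we put
\[
d_pX=\{g\in\Gamma: X\in gp\}.
\]
This set is definable, and $d_p$ preserves Boolean operations. The semigroup operation of $S$ is given by $X\in r*p\iff d_pX\in r$. It is continuous in $r$, and $d_{r*p}=d_rd_p$. The map $p\mapsto d_pX$ is a factor map from $S$ onto $\Sigma_X$. So the points of $\Sigma_X$ are definable sets, and $d_pD$ lies in the orbit closure of $D$ for each $D\in\Sigma_X$.

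\begin{fact}[\cite{Gl,New}]\label{fact-dyn}
\leavevmode
\begin{enumerate}[(i)]
\item The minimal subflows of $S$ are its minimal left ideals. If $I,J$ are minimal subflows and $v\in J$, then $r\mapsto r*v$ is an isomorphism from $I$ onto $J$.
\item If $u$ is an idempotent of a minimal subflow $I$, then $r*u=r$ for all $r\in I$, and $u*I$ is a group.
\item A type $p$ is almost periodic iff $d_pX$ is generic for every $X\in p$.
\item Under a factor map, the minimal subflows of the factor are exactly the images of minimal subflows.
\end{enumerate}
\end{fact}

The semigroup $\beta\Gamma$ of ultrafilters on $\Gamma$ acts on every flow by taking limits, and it maps homomorphically onto $S$. In particular it acts on the flow of nonempty closed subsets of a flow $Y$, with the Vietoris topology. For nonempty $B\sq Y$ we write $\bp\circ B$ for the image of $\cl(B)$ under $\bp\in\beta\Gamma$. This \emph{circle operation} \cite{Gl} is monotone in $B$, commutes with factor maps, and satisfies $\{\bp y:y\in B\}\sq\bp\circ B$.

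A flow is \emph{proximal} if any two points are identified by some element of $\beta\Gamma$. On such a flow, each element of a minimal left ideal of $\beta\Gamma$ acts as a constant map.

\subsection{Definable amenability and definable $f$-generics}

The group $G$ is \emph{definably amenable} if it carries a left invariant Keisler measure over some, equivalently every, $N\succ M$. A global type is a \emph{dfg type over $M$} if all its left translates are definable over $M$.

\begin{fact}\label{fact-amen}
\leavevmode
\begin{enumerate}[(i)]
\item \cite{CPS} If $G$ is definably amenable in $T$, then it is so in $\Th(M_0)$.
\item \cite{CS} If some global type has a bounded $G$-orbit, then $G$ is definably amenable. A definable set of positive measure for some invariant Keisler measure is weakly generic.
\item \cite{PY16} A dfg type is invariant under $G^0$, the intersection of the finite index subgroups of $G$ which are $L$-definable over $M$.
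\item \cite{KP} If $G$ is not definably amenable, then $S$ has a minimal proximal factor with more than one point (see also \cite{Zh}).
\end{enumerate}
\end{fact}

Let $K$ be the compact group $G/G^{00}$, computed in $\Th(M_0)$. Let $\pi:S\to K$ be the natural continuous homomorphism. The image of $\Gamma$ is dense in $K$.

\begin{fact}[\cite{CS}]\label{fact-dom}
Suppose that $G$ is definably amenable. If $[X]$ meets a minimal subflow $J$ of $S$, then $J\cap\pi^{-1}(O)\sq[X]$ for some nonempty open $O\sq K$.
\end{fact}
\begin{proof}
This is a form of Baire-generic compact domination \cite[Section 5]{CS}. In $\Th(M_0)$, let $C$ be the orbit closure of a global type strongly $f$-generic over $M_0$. That theorem says that the set of $k\in K$ whose fibre in $C$ meets both $X$ and its complement is closed and nowhere dense.

The restriction of $C$ to $M_0$ contains a minimal subflow $J_0$. If $[X]$ meets $J_0$, then finitely many translates of the closed set $\pi([X]\cap J_0)$ cover $K$, so this set has interior. Removing the nowhere dense set from the interior gives $O$ for $J_0$. The general case follows from Fact \ref{fact-dyn}(i), since $\pi(r*v)=\pi(r)\pi(v)$.
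\end{proof}

\subsection{Dependent families of clopen sets}

A set $P$ \emph{crosses} a set $A$ if both $A\cap P$ and $A\setminus P$ are nonempty. Sets $P_1,\dots,P_n$ are \emph{independent on $W$} if they divide $W$ into $2^n$ nonempty pieces. A family $\cP$ of clopen subsets of a compact space $Y$ is \emph{dependent} if its subfamilies independent on $Y$ have bounded size. A \emph{$k$-cell} of $\cP$ is a nonempty intersection of at most $k$ sets, each a member of $\cP$ or the complement of one.

Let $\psi(x,y)$ be a formula and $I\sq S$ be closed. Then the family
\begin{equation}\label{eq-dep}
\{[d_v\psi(\Gamma,b)]\cap I:\ v\in S,\ b\in M\}
\end{equation}
is dependent. Indeed, the sets $d_v\psi(\Gamma,b)$ are pointwise limits of instances of the NIP formula $\psi(xz,y)$, and independence is witnessed by finitely many elements of $\Gamma$. Taking $v=1$ gives the instances of $\psi$ themselves.

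The following standard observation will be used in each of the remaining sections.

\begin{lemma}\label{uncross}
Let $\cP$ be a dependent family of clopen subsets of a Stone space $Y$.
\begin{enumerate}[(i)]
\item For every nonempty clopen $W$ and every $l$, there are nonempty $A_1,\dots,A_s\sq W$ in the algebra generated by $\cP\cup\{W\}$ such that, for any $P_1,\dots,P_l\in\cP$, some $A_j$ is crossed by none of them.
\item Let $(P_i)$ be a family in $\cP$, with an ultrafilter on the index set. Suppose that each point of some dense subset of $Y$ lies outside most $P_i$. Then the clopen sets which are disjoint from most $P_i$ have dense union.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $l=1$, take a maximal subfamily independent on $W$ and let the $A_j$ be the resulting pieces of $W$. For larger $l$, repeat inside each piece.

(ii) Apply (i) with $l=1$ to any $W$. Some $A_j$ is uncrossed by most $P_i$. It contains a point of the dense set, so it is disjoint from most $P_i$.
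\end{proof}

We also need a theorem from learning theory. It was used in \cite{BKS} to construct compressible types.

\begin{fact}[Chen--Cheng--Tang \cite{CCT}]\label{fact-cct}
For every $d$ there is $k$ such that each nonempty class $\mathcal C\sq\{0,1\}^n$ of VC-dimension at most $d$ has a member which is determined within $\mathcal C$ by at most $k$ of its coordinates.
\end{fact}

\begin{lemma}\label{cells}
Let $\cP$ be a $\Gamma$-invariant dependent family of clopen subsets of a minimal flow $Y$. There is $k$ such that, for any nonempty $A_1,\dots,A_s$ in the algebra generated by $\cP$, some $k$-cell of $\cP$ has a translate inside each $A_j$.
\end{lemma}
\begin{proof}
By minimality there is a finite $F\sq\Gamma$ with $FA_j=Y$ for all $j$. Let $\cP_0\sq\cP$ be a finite family whose algebra contains every $fA_j$ with $f\in F$. Each atom of this algebra has a translate inside each $A_j$. The atoms form a subset of $\{0,1\}^{\cP_0}$ whose VC-dimension is bounded in terms of $\cP$. By Fact \ref{fact-cct} one of them is a $k$-cell, with $k$ depending only on $\cP$.
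\end{proof}

\section{Splitting of the weakly generic flow}

In this section and the next, we fix an idempotent $\bu$ in a minimal left ideal of $\beta\Gamma$. Its image $u\in S$ is an idempotent of the minimal subflow $I=S*u$. Put
\[
\Lambda=\{v\in\AP(S): v*u=u\}.
\]
By Fact \ref{fact-dyn}(i), each minimal subflow contains exactly one $v\in\Lambda$. Since $u*v$ lies in the same subflow and in $\Lambda$, we have $u*v=v$. Hence $v'*v=v'*u*v=v$ for all $v,v'\in\Lambda$. Again by Fact \ref{fact-dyn}(i), the map
\[
\Phi:I\times\Lambda\to\AP(S),\qquad (r,v)\mapsto r*v
\]
is a bijection. It is equivariant for the trivial action on $\Lambda$.

\begin{lemma}\label{loc-const}
Suppose that $\AP(S)=\WGen(S)$. Then $\Lambda$ is compact. For every definable $X\sq\Gamma$, the map $v\mapsto d_vX$ is locally constant on $\Lambda$, and so takes finitely many values.
\end{lemma}
\begin{proof}
The set $\Lambda$ is closed because $\AP(S)$ is closed and $v\mapsto v*u$ is continuous. Suppose that $v_i\in\Lambda$ converge to $v$ along an ultrafilter, with $d_{v_i}X\neq d_vX$ for all $i$. Put $Z=X\triangle d_vX$. Since $v_i*v=v*v=v$,
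\[
d_{v_i}Z=d_{v_i}X\triangle d_vX\neq\emptyset,\qquad d_vZ=\emptyset .
\]
Let $P_i=\{r\in I: Z\in r*v_i\}$. These sets belong to a family of the form (\ref{eq-dep}). For $g\in\Gamma$ we have $gu\in P_i$ iff $Z\in gv_i$. So each $P_i$ is nonempty, while each point of the dense set $\Gamma u$ lies outside most $P_i$. By Lemma \ref{uncross}(ii), the union $U$ of the clopen subsets of $I$ which are disjoint from most $P_i$ is dense.

Choose $r_i\in P_i$, and put $r=\lim r_i$ and $p=\lim r_i*v_i$. Then $p$ is weakly generic and $Z\in p$. If $gr\in U$, then $gr_i\notin P_i$ for most $i$, so $g\notin d_pZ$.

For every finite $F\sq\Gamma$, the set $\bigcap_{f\in F}f^{-1}U$ is nonempty and open, so it contains some $gr$. Then $Fg\cap d_pZ=\emptyset$. Thus $d_pZ$ is not generic and $p$ is not almost periodic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-split}]
(i)$\Rightarrow$(iii). We have $\Phi^{-1}[X]=\{(r,v): d_vX\in r\}$, which is open by Lemma \ref{loc-const}. So $\Phi$ is a continuous bijection between compact Hausdorff spaces.

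(iii)$\Rightarrow$(ii). Identify $\WGen(S)$ with the given product $I\times\Lambda$. The trace of $[X]$ is clopen, hence a finite union of rectangles, so it has finitely many fibres over $\Lambda$. Every minimal subflow of $\Sigma_X$ is the image of some $I\times\{v\}$, and this image depends only on the fibre over $v$.

(ii)$\Rightarrow$(i). Let $p$ be weakly generic and $X\in p$. Then $d_pX$ is a limit of almost periodic points of $\Sigma_X$. These form a closed set by (ii), so $d_pX$ is almost periodic. Its set of return times to the neighbourhood $\{D:1\in D\}$ is therefore generic. That set is $d_pX$ itself, so Fact \ref{fact-dyn}(iii) applies.
\end{proof}

\section{Groups which are not definably amenable}

In this section we assume that $G$ is not definably amenable. The model for the argument is $\mathrm{SL}_2(\mathbb R)$. A large element $g$ has an attracting point and a repelling point on the projective line, and left translation moves only the first. Comparing the two points in the order of the line gives a definable set which violates Lemma \ref{loc-const}. We have to produce both the line and the order from NIP alone.

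\subsection{A definable proximal subshift}

\begin{lemma}\label{boundary}
There are a definable $D\sq\Gamma$ and an infinite minimal subflow $Y\sq\Sigma_D$ on which $d_u$ is constant.
\end{lemma}
\begin{proof}
Let $E=u*I$ and $F=\bu\circ E\sq I$. We first recall the classical fact that $F$ generates a proximal flow \cite{Gl}. Let $\be$ belong to the group $\bu\,\beta\Gamma\,\bu$. It permutes $E$, so $\be\circ F=\be\circ E\supseteq E$. Applying $\bu$ gives $\be\circ F\supseteq F$. The same holds for $\be^{-1}$, so $\be\circ F=F$. Since $\bu$ fixes $F$, the orbit closure $\Pi=\{\bp\circ F:\bp\in\beta\Gamma\}$ is minimal. Moreover $\bu$ is constant on $\Pi$, because $\bu\circ(\bp\circ F)=(\bu\bp\bu)\circ F=F$.

By Fact \ref{fact-amen}(iv), $I$ maps onto a proximal flow with more than one point. As $\bu$ is constant on that flow, the image of $E$ is one point, and hence so is the image of $F$. Thus $F\neq I$.

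We now replace $E$ by a set with a definable parametrization. Let
\[
C=\cl\{u*cu: c\in\Gamma\}\sq\cl(E).
\]
We claim that $\bu\circ C=F$. Let $A\supseteq C$ be clopen in $I$. The set $\{z\in I:u*z\in A\}$ contains $\Gamma u$. By Lemma \ref{uncross}(ii), applied to the sets $h^{-1}(I\setminus A)$ for $h\in\Gamma$ and the ultrafilter $\bu$, it contains a dense open set. Right multiplication by any $e\in E$ is a homeomorphism of $I$. So, given finitely many clopen $A_i\supseteq C$ and $e_i\in E$, there is $z\in I$ with $(u*z)*e_i\in A_i$ for all $i$. By compactness there is $q\in I$ with $q*E\sq C$. Then $\bu\circ C\supseteq u*q*E=E$, and applying $\bu$ gives $\bu\circ C\supseteq F$. The reverse inclusion holds because $C\sq\cl(E)$.

Choose a definable $X$ with $F\sq[X]$ and $I\not\sq[X]$. For closed $B\sq I$ put $\sigma(B)=\{g\in\Gamma:gB\sq[X]\}$. This is a continuous equivariant map into $2^\Gamma$. The set
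\[
D=\sigma(C)=\{g:\ X\in g(u*cu)\text{ for all }c\in\Gamma\}
\]
is definable because $u$ is a definable type. By the claim, $Y=\sigma(\Pi)$ is contained in $\Sigma_D$. It is minimal, and $d_u$ is constant on it.

We have $1\in\sigma(F)$, and $\sigma(F)\neq\Gamma$ since $\Gamma F$ is dense in $I$. So $\sigma(F)$ is not a fixed point, and $Y$ has more than one point. As $\bu$ acts bijectively on any finite flow, $Y$ is infinite.
\end{proof}

Fix such a $Y$, and let $y_0$ be the value of $d_u$ on it. Then $Y$ has no isolated points, and each finite subset of $Y$ has a translate inside any given nonempty open set.

The cylinders $\{y\in Y:g\in y\}$, for $g\in\Gamma$, form an invariant family which generates the clopen algebra of $Y$. It is dependent because $D$ is definable. Let $\cV$ be the set of its $k$-cells, with $k$ given by Lemma \ref{cells}. Then \emph{every nonempty open subset of $Y$ contains a member of $\cV$}.

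We code the members of $\cV$ by tuples, and so treat $\cV$ as a definable set. For each fixed $y\in Y$, the relation $gy\in V$ is definable in $(g,V)$. As $\Gamma y_0$ is dense, inclusion and disjointness are definable relations on $\cV$.

\subsection{An order on open sets}

A \emph{box} in $Y^n$ is a product of $n$ members of $\cV$. The one-point space $Y^0$ is itself a box. Call a regular open set $R\sq Y^n$ \emph{definable} if the set of boxes contained in $R$ is definable. These sets form a Boolean algebra $\mathcal R_n$, in which the meet is intersection and the complement is $R^\perp=Y^n\setminus\cl(R)$.

The \emph{regularization} of an open set is the interior of its closure. If $\mathcal B$ is a definable set of boxes closed under passing to sub-boxes, then the regularization of $\bigcup\mathcal B$ is definable: it contains a box iff every sub-box of that box has a sub-box in $\mathcal B$.

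The next proof adapts the exchange of adjacent terms by which Shelah showed that unstable NIP theories have the strict order property \cite[Theorem II.4.7]{She}. Here the order must hold between open sets, not just between points.

\begin{lemma}\label{order}
There are $j\geq0$, $R\in\mathcal R_{j+2}$, boxes $B_1\supseteq B_2\supseteq\cdots$ in $Y^j$, and $O_1,O_2,\ldots\in\cV$ such that:
\begin{enumerate}[(i)]
\item $R\cap\tau R=\emptyset$, where $\tau$ exchanges the last two coordinates;
\item $B_n\times O_n\times O_m\sq R$ whenever $n<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $V_0\supsetneq V_1\supsetneq\cdots$ in $\cV$. Call a subset of $\cV$ \emph{dense} if every member of $\cV$ contains one of its members. Consider the dense downward closed subsets of $\cV$, together with the sets
\[
\{O\in\cV:\ O\sq V_n\setminus V_{n+1}\text{ for some }n\geq m\},\qquad m<\omega.
\]
They have the finite intersection property. Let $\ft$ be an ultrafilter on $\cV$ containing them all. In this proof ``most'' refers to $\ft$.

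For $R\in\mathcal R_{n+1}$, let $\partial R\in\mathcal R_n$ be the regularization of the union of the boxes $B$ such that $B\times O\sq R$ for most $O$. Then $\partial$ preserves intersections and the empty set, and it commutes with permutations of the first $n$ coordinates.

\begin{claim}
$\partial$ is a homomorphism of Boolean algebras.
\end{claim}
It suffices to show that $\partial R\cup\partial(R^\perp)$ is dense. Suppose that a box $B_0$ is disjoint from it, and let $B$ be any sub-box of $B_0$. Consider the set of those $O$ such that either $B\times O\sq R^\perp$, or $B'\times O\sq R$ for some sub-box $B'$ of $B$. It is dense and downward closed, so it belongs to $\ft$. The first alternative fails for most $O$, so the second holds for most $O$. The same is true with $R$ and $R^\perp$ interchanged.

Hence, given finitely many sub-boxes of $B_0$, there is a single $O$ such that each of them has sub-boxes $B',B''$ with $B'\times O\sq R$ and $B''\times O\sq R^\perp$. Iterating shows that the definable relation $B\times O\sq R$ has the independence property. This contradiction proves the claim.

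\medskip
So $\ft_n=\{R\in\mathcal R_n:\partial^nR\neq\emptyset\}$ is an ultrafilter of $\mathcal R_n$. For $s\sq\{1,\dots,n\}$, let $R_s\in\mathcal R_n$ be the regularization of the open set
\[
U_s=\{\bar y\in Y^n:\ \text{there is }V\in\cV\text{ with }\{i:y_i\in V\}=s\}.
\]
If $s$ is a final segment, then $R_s\in\ft_n$. Indeed, if each of $O_1,\dots,O_i$ lies in one of the sets $V_l\setminus V_{l+1}$, then for large $m$ the set $V_m$ is disjoint from all of them and contains most $O$.

Suppose that $\ft_n$ is invariant under permutations of coordinates. Then it contains every $R_s$. So the open set $\bigcap_sU_s$ is nonempty, and it meets $(\Gamma y_0)^n$. For large $n$ this contradicts NIP for the relation $gy_0\in V$.

Therefore there are $n$, an adjacent transposition $\tau=(j+1\ \ j+2)$, and $R'\in\ft_n$ with $\tau R'\notin\ft_n$. Put
\[
R=\partial^{\,n-j-2}\big(R'\cap(\tau R')^\perp\big).
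\]
Then $R\in\ft_{j+2}$ and (i) holds.

Since $\partial^2R\neq\emptyset$, there is a box $B_0\sq Y^j$ with $B_0\times O\sq\partial R$ for most $O$. We choose $B_m,O_m$ inductively so that $B_m\times O_m\times O\sq R$ for most $O$. At stage $m\geq1$, take $O$ such that $B_0\times O\sq\partial R$ and $B_i\times O_i\times O\sq R$ for all $1\leq i<m$. By the definition of $\partial R$, the box $B_{m-1}\times O$ has a sub-box $B_m\times O_m$ as required. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-amen}]
Keep the notation of Lemma \ref{order}, and pick $\bar y\in\bigcap_nB_n$. The set
\[
\Psi=\{g\in\Gamma:\ (\bar y,\,gy_0,\,g^{-1}y_0)\text{ lies in a box contained in }R\}
\]
is definable. Suppose that $gy_0\in O_n$ and $g^{-1}y_0\in O_m$. By Lemma \ref{order}, $g\in\Psi$ if $n<m$, and $g\notin\Psi$ if $n>m$.

Let $Q_m$ be the set of $p\in S$ which contain $\{g:g^{-1}cy_0\in O_m\}$ for every $c\in\Gamma$. It is closed and $\Gamma$-invariant. It is nonempty because every finite subset of $Y$ has a translate in $O_m$. So it contains a minimal subflow, and hence some $v_m\in\Lambda$. Note that $d_{v_m}y_0=d_ud_{v_m}y_0=y_0$.

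Choose $c_n\in\Gamma$ with $c_ny_0\in O_n$. Then the type $c_nv_m$ contains both $\{g:gy_0\in O_n\}$ and $\{g:g^{-1}y_0\in O_m\}$. Thus $c_n\in d_{v_m}\Psi$ for $n<m$, and $c_n\notin d_{v_m}\Psi$ for $n>m$. So $v\mapsto d_v\Psi$ takes infinitely many values on $\Lambda$. By Lemma \ref{loc-const}, $\AP(S)\neq\WGen(S)$.
\end{proof}

\section{Uniform separation of minimal flows}

In this section $G$ is definably amenable, $I$ is any minimal subflow of $S$, and $Z$ is a definable set with $[Z]\cap I=\emptyset$. A formula $\psi(x,y)$ \emph{separates} $J$ from $I$ if $J\sq[\psi(x,b)]$ and $I\cap[\psi(x,b)]=\emptyset$ for some $b\in M$. We suppose that Theorem \ref{thm-sep} fails:
\begin{itemize}
\item[$(*)$] for every formula $\psi$, there is a minimal subflow which meets $[Z]$ and is not separated from $I$ by $\psi$.
\end{itemize}
Fix $d\geq1$. We will show that the left translates of $Z$ shatter a set of size $d$.

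For $\bar a=(a_1,a_1',\dots,a_i,a_i')\in G^{2i}$, put
\[
B_{\bar a}=\{h\in G:\ ha_l\in Z\text{ and }ha_l'\notin Z\text{ for all }l\leq i\}.
\]
We want to add pairs to $\bar a$ one at a time, using types from $I$, while keeping $B_{\bar a}$ nonempty. The formulas below certify that this can be continued. The sets of suitable types may be arbitrarily small, but by Lemma \ref{cells} their size affects only the parameters of these formulas.

Fix $q\in I$. Since $q$ is definable and $\Gamma q$ is dense in $I$, the condition $I\sq[\varphi(x,b)]$ is definable in $b$ for every formula $\varphi$. We define formulas $\chi_i(\bar a;w_i,\dots,w_{d-1})$, for $\bar a\in G^{2i}$, by downward induction on $i$. Let $\chi_d(\bar a)$ say that $B_{\bar a}\neq\emptyset$. For $i<d$, write $\bar w=(w_{i+1},\dots,w_{d-1})$ and proceed as follows.
\begin{itemize}
\item Let $\theta_i(x;\bar a,\bar w)$ say that $\chi_{i+1}(\bar a,x,x';\bar w)$, as a formula in $x'$, belongs to every type of $I$.
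\item Let $\cP_i$ be the family of traces on $I$ of left translates of instances of $\theta_i$. Let $k_i$ be given by Lemma \ref{cells}. Choose a formula $\omega_i(x;w_i)$ such that every $k_i$-cell of $\cP_i$ is the trace of an instance of $\omega_i$.
\item Let $\chi_i(\bar a;w_i,\bar w)$ say that $I\cap c[\omega_i(x;w_i)]\sq[\theta_i(x;\bar a,\bar w)]$ for some $c\in G$.
\end{itemize}
A tuple $(w_i,\dots,w_{d-1})$ from $M$ is \emph{admissible} if each $[\omega_l(x;w_l)]$ meets $I$.

\begin{lemma}\label{certificate}
Assume $(*)$. For every $i\leq d$ and every nonempty open $O\sq K$, there are an admissible $(w_i,\dots,w_{d-1})$ and a finite $\Delta\sq\Gamma\cap\pi^{-1}(O)$ with the following property. If $\bar a\in\Gamma^{2i}$ and $\Delta c_0\sq B_{\bar a}$ for some $c_0\in\Gamma$, then $\chi_i(\bar a;w_i,\dots,w_{d-1})$ holds.
\end{lemma}
\begin{proof}
For $i=d$, let $\Delta$ be any singleton in $\Gamma\cap\pi^{-1}(O)$. Let $i<d$ and assume the lemma for $i+1$. The order of the following choices matters.

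\emph{Step 1: the parameter $w_i$.} Choose a nonempty open $O_1\sq K$ and a neighbourhood $U_1$ of $1$ with $U_1O_1\sq O$. Choose a finite $F\sq\Gamma$ with $\pi(F)O_1^{-1}=K$. By Lemmas \ref{uncross}(i) and \ref{cells}, there is a $k_i$-cell $W$ of $\cP_i$ such that, for any $|F|$ members of $\cP_i$, some translate of $W$ is crossed by none of them. Write $W=I\cap[\omega_i(x;w_i)]$. Let $m$ be such that $m$ translates of $W$ cover $I$.

\emph{Step 2: the flow $J$.} Let $\psi$ be a formula whose instances include all intersections of $m$ sets, each a union of $|F|$ left translates of an instance of $\theta_i$. By $(*)$ there is a minimal subflow $J$ which meets $[Z]$ and is not separated from $I$ by $\psi$. By Fact \ref{fact-dom}, there are a nonempty open $O_2\sq K$ and an open neighbourhood $U\sq U_1$ of $1$ with
\[
J\cap\pi^{-1}(UO_2)\sq[Z].
\]

\emph{Step 3: the remaining parameters and $\Delta$.} Apply the induction hypothesis to $U$, obtaining $\bar w$ and $\Delta'$. For $c\in\Gamma\cap\pi^{-1}(O_1)$ put
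\[
X_c=\{x\in\Gamma:\ \Delta'cx\sq Z\}.
\]
Let $r\in J$ with $\pi(r)\in O_1^{-1}O_2$. By density of $\pi(\Gamma)$, there is such a $c$ with $\pi(cr)\in O_2$, and then $r\in[X_c]$. As $\pi(F)O_1^{-1}O_2=K$, the sets $f[X_c]$ with $f\in F$ cover $J$. By compactness there is a finite $C\sq\Gamma\cap\pi^{-1}(O_1)$ such that $J\sq[FX]$, where $X=\bigcup_{c\in C}X_c$. Put $\Delta=\Delta'C$. Then $\pi(\Delta)\sq UO_1\sq O$.

\emph{Step 4: verification.} Suppose that $\Delta c_0\sq B_{\bar a}$, and let $\Theta=\theta_i(\Gamma;\bar a,\bar w)$. Take $c\in C$ and $x\in c_0^{-1}X_c$. The set
\[
X'=\{x'\in\Gamma:\ \Delta'cc_0x'\cap Z=\emptyset\}
\]
belongs to every type of $I$, since $I$ is invariant and disjoint from $[Z]$. For $x'\in X'$ we have $\Delta'cc_0\sq B_{\bar a,x,x'}$, so $\chi_{i+1}(\bar a,x,x';\bar w)$ holds. Hence $x\in\Theta$. This shows that $X\sq c_0\Theta$, and therefore $J\sq[Fc_0\Theta]$.

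By Step 1, some translate $W'$ of $W$ is crossed by none of the sets $[fc_0\Theta]$ with $f\in F$. Suppose that it is disjoint from all of them. Take $g_1,\dots,g_m\in\Gamma$ with $\bigcup_lg_lW'=I$. Then $\bigcap_l g_l[Fc_0\Theta]$ contains $J$ and is disjoint from $I$, contrary to Step 2. So $W'\sq[fc_0\Theta]$ for some $f$, which gives $\chi_i(\bar a;w_i,\bar w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sep}]
Assume $(*)$. Lemma \ref{certificate} with $i=0$ gives admissible parameters for which $\chi_0$ holds. Fix them and omit them from the notation.

By Fact \ref{fact-dom}, each $[\omega_i]$ contains $I\cap\pi^{-1}(O)$ for some nonempty open $O$. Since $K$ is compact and $\pi(\Gamma q)$ is dense, there is a finite $F_i\sq\Gamma$ such that $\pi(F_iq)$ meets every left translate of $O$. Hence $F_iq$ meets $c[\omega_i]$ for every $c\in\Gamma$. So the following statements hold in $M_0$:
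\begin{itemize}
\item if $\chi_i(\bar a)$, then $\theta_i(x;\bar a)\in fq$ for some $f\in F_i$;
\item if $\theta_i(a;\bar a)$, then $\chi_{i+1}(\bar a,a,x')\in fq$ for every $f\in F_i$.
\end{itemize}
They are first order, because the types $fq$ are definable. So they also hold in a monster model of $\Th(M_0)$, for the global heirs of these types.

Working there, we choose inductively $q_1,\dots,q_d$, each the global heir of a translate of $q$, and elements $a_1,a_1',\dots,a_d,a_d'$ such that $\chi_i(a_1,a_1',\dots,a_i,a_i')$ holds for all $i$. Here each of $a_i$ and $a_i'$ realizes $q_i$ over $M$ and all the elements chosen before it. By $\chi_d$, there is $h$ with $ha_i\in Z$ and $ha_i'\notin Z$ for all $i$.

The types $q_i$ are $M$-invariant. Therefore the $2^d$ tuples obtained by selecting one of $a_i,a_i'$ for each $i$ all have the same type. It follows that for every $s\sq\{1,\dots,d\}$ there is $h_s$ with $\{i:h_sa_i\in Z\}=s$. As $d$ was arbitrary, this contradicts NIP.
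\end{proof}

\section{The main theorem}

\subsection{Local case}

We begin with dfg groups.

\begin{lemma}\label{dfg-case}
If $G$ has a dfg type over $M$, then $\AP(S)=\WGen(S)$.
\end{lemma}
\begin{proof}
Let $\bar q$ be the dfg type, and let $q\in S$ extend its restriction to $M$. We check condition (ii) of Theorem \ref{thm-split} for a definable set $X$. Let $\mathcal D$ be the family of left translates of members of $\Sigma_X$. There is one $L$-formula $\varphi(x,y)$ such that every member of $\mathcal D$ is the trace on $\Gamma$ of an instance of $\varphi$ with parameters in $\M$.

We claim that there is a finite index subgroup $H$, $L$-definable over $M$, such that $q$ and $gq$ agree on $\mathcal D$ for all $g\in H(M)$. Otherwise choose, for each such $H$, an element $g_H\in H(M)$ and a set $D_H\in\mathcal D$ on which $q$ and $g_Hq$ disagree. Take an ultrafilter on the set of these subgroups which contains each $\{H':H'\leq H\}$, and let $N$ be the corresponding ultrapower of $M$.

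The $g_H$ define an element $g\in G^0(N)$. The $D_H$ define a set $D$ which agrees with an instance of $\varphi$ on each finite set, so $D$ is externally definable in $N$. The ultrapower $q^*$ of $q$ is an ultrafilter on the algebra of ultraproducts of definable subsets of $\Gamma$. On the $L$-definable sets of $N$ it coincides with $\bar q$, because $\bar q$ is definable over $M$. So does $gq^*$, by Fact \ref{fact-amen}(iii). But $q^*$ and $gq^*$ disagree on $D$, contrary to Lemma \ref{unique-ext}. This proves the claim.

By the claim, $d_qD$ is a union of left cosets of $H(M)$ for every $D\in\Sigma_X$. There are finitely many such unions, and every minimal subflow of $\Sigma_X$ contains one. So $\Sigma_X$ has finitely many minimal subflows.
\end{proof}

For the bounded case, we use Theorem \ref{thm-sep} to turn one weakly generic type which is not almost periodic into many invariant measures.

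\begin{lemma}\label{many-measures}
Suppose that $G$ is definably amenable and $\AP(S)\neq\WGen(S)$. Then for every cardinal $\lambda$ there is $N_0\succ M_0$ over which $G$ has at least $\lambda$ invariant Keisler measures.
\end{lemma}
\begin{proof}
Let $p$ be weakly generic and not almost periodic. Take a minimal subflow $I\sq\cl(\Gamma p)$ and a set $Z\in p$ with $[Z]\cap I=\emptyset$. Let $\psi(x,y)$ be given by Theorem \ref{thm-sep}.

By Lemma \ref{uncross}(i), there are nonempty clopen $A_1,\dots,A_s\sq I$ such that no member of the family (\ref{eq-dep}) crosses all of them. By minimality, there is a finite $F\sq\Gamma$ such that $Fr$ meets every $A_j$ for every $r\in I$. By Fact \ref{fact-amen}(i), $S$ carries an invariant probability measure. Hence so does its factor $I$; call this measure $\mu$. Put $\varepsilon=\min_j\mu(A_j)$, which is positive by minimality.

We construct invariant measures $\mu_n$ over $M_0$ and tuples $b_n$ such that $[\psi(x,b_n)]\cap I=\emptyset$ and
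\begin{equation}\label{eq-sep}
\mu_n(\psi(x,b_n))=1,\qquad \mu_n(\psi(x,b_i))\leq1-\varepsilon\quad\text{for }i<n.
\end{equation}
Given $b_i$ for $i<n$, let
\[
U=\{t\in S:\ Ft\cap[\psi(x,b_i)]=\emptyset\text{ for all }i<n\}.
\]
This is an open set containing $I$, so it contains some $gp$. As $p$ is a limit of almost periodic types, there is an almost periodic $p'\in[Z]$ with $gp'\in U$. Let $J$ be the minimal subflow containing $p'$. Let $\mu_n$ be the image of $\mu$ under the isomorphism $I\to J$ given by $r\mapsto r*p'$, and write $gp'=r_0*p'$ with $r_0\in I$.

For $i<n$, the set $\{r\in I:\psi(x,b_i)\in r*p'\}$ belongs to (\ref{eq-dep}) and is disjoint from $Fr_0$. So it contains no $A_j$, and must therefore be disjoint from some $A_j$. This gives $\mu_n(\psi(x,b_i))\leq1-\varepsilon$. Since $J$ meets $[Z]$, Theorem \ref{thm-sep} supplies $b_n$.

Now take an ultrafilter on the set of finite subsets $e$ of $\lambda$ which contains each $\{e:\alpha\in e\}$. Let $N_0$ be the corresponding ultrapower of $M_0$. For $\alpha<\lambda$, let $\nu_\alpha$ be the ultralimit of the measures $\mu_{|e\cap\alpha|}$, and let $c_\alpha\in N_0$ be the class of $(b_{|e\cap\alpha|})_e$. Each $\nu_\alpha$ is a $G(N_0)$-invariant Keisler measure. For $\alpha<\beta$, (\ref{eq-sep}) shows that $\nu_\alpha$ and $\nu_\beta$ differ on $\psi(x,c_\alpha)$.
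\end{proof}

\begin{lemma}\label{bounded-case}
If $G$ has boundedly many weakly generic types, then $\AP(S)=\WGen(S)$.
\end{lemma}
\begin{proof}
Let $\kappa$ be an infinite bound. A global weakly generic type has at most $\kappa$ translates, so $G$ is definably amenable by Fact \ref{fact-amen}(ii).

Let $N\succ M$ be a model of $T$. A global weakly generic type has at most $\kappa$ conjugates over $N$. Hence it does not divide over $N$, and by NIP it is $N$-invariant. Consequently, if $\varphi(x,y)$ is an $L$-formula and $b\equiv_Nb'$, then the subset of $G$ defined by $\varphi(x,b)\triangle\varphi(x,b')$ is not weakly generic.

It follows that every invariant Keisler measure $\nu$ over $N$ is definable. Otherwise there are $\varphi$ and $\delta>0$ such that every finite definable partition has a piece containing $b,b'\in N$ with $|\nu(\varphi(x,b))-\nu(\varphi(x,b'))|\geq\delta$. An ultrapower then gives an invariant measure over some $N'\succ N$, and $b\equiv_Nb'$ in $N'$, for which $\varphi(x,b)\triangle\varphi(x,b')$ has positive measure. This contradicts Fact \ref{fact-amen}(ii).

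Now let $N_0\succ M_0$, with $L$-reduct $N$. By Fact \ref{fact-sh} and Lemma \ref{unique-ext}, an invariant measure over $N_0$ is determined by its restriction to $N$. By Fact \ref{fact-amen}(ii), that restriction is supported on $\WGen(S_G(N))$, a set of size at most $\kappa$. So there are at most $2^{2^\kappa}$ invariant measures over $N_0$, and Lemma \ref{many-measures} finishes the proof.
\end{proof}

Lemmas \ref{dfg-case} and \ref{bounded-case} prove part (i) of Theorem \ref{Main}.

\begin{rmk}\label{rmk-product}
Let $M$ consist of two copies of the field $\Q$ with no relations between them. Let $G=(\Q^2,+)\times(\mathbb Z_p,+)$, with the factors taken in different copies. Then $S$ is the product of the type spaces of the factors, and $\AP(S)$ is the product of their sets of almost periodic types. The first factor is dfg and the second has generic types, so $\AP(S)$ is closed and equals $\WGen(S)$.

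However, $G$ is not dfg, because of its quotient $\mathbb Z_p$. It also has unboundedly many weakly generic types, because its quotient $\Q^2$ does \cite{YZ-Sta}. If both factors are taken in the same copy of the field, then equality fails \cite{YZ}. So in a general NIP theory the answer depends on how the factors interact, which is what Theorem \ref{thm-split} detects.
\end{rmk}

\subsection{Global case}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Let $N\succ M$, passing to a larger monster model if $N=\M$. Both hypotheses remain true with $N$ in place of $M$, so $\AP(S_G(N^\ext))$ is compact by part (i). By Fact \ref{fact-dyn}(iv), the restriction map sends this set onto $\AP(S_G(N))$. Hence $\AP(S_G(N))$ is closed, and so it equals $\WGen(S_G(N))$.
\end{proof}

\begin{coro}\label{cor-dpmin}
Let $G$ be a dp-minimal group definable in an NIP structure. Then its weakly generic types are almost periodic, in both the local and the global case.
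\end{coro}
\begin{proof}
By a theorem of Stonestrom \cite{Sto}, $G$ is definably amenable. By \cite[Proposition 5.7]{CPS}, a definably amenable dp-minimal group defined over $M$ has either a dfg type over $M$ or finitely satisfiable generics. In the second case every global weakly generic type is generic and finitely satisfiable in $M$, so there are boundedly many. Theorem \ref{Main} applies in both cases.
\end{proof}

\end{document}
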